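# Equivalences for Higher-Order Session Processes: A Correction and a Direct Proof of Coincidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouzapas, Pérez and Yoshida state that four equivalences coincide on HOπ, the higher-order π-calculus with session types: barbed congruence, context bisimilarity, and two bisimilarities that use finitely many tests. We show that this statement is false as printed, because the tests are too weak. We then add a finite family of small processes to the characteristic processes, and prove that all four relations coincide. The result covers the whole calculus, with recursive types and without name matching. A single soundness lemma replaces the process substitution lemmas, the congruence proof for context bisimilarity, and the comparison of the two tractable bisimilarities.

## 1 Introduction

When processes exchange code, an observer may send any abstraction and may use a received value in any context. Context bisimilarity $\approx$ quantifies over both. For HOπ, Kouzapas, Pérez and Yoshida [1] replace these quantifiers by a few tests derived from session types. They obtain *higher-order bisimilarity* $\approx^H$ and *characteristic bisimilarity* $\approx^C$. Their main theorem [1, §4.5] says that $\approx$, $\approx^H$ and $\approx^C$ all equal reduction-closed, barbed congruence $\cong$.

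That statement cannot be proved as it stands. The tests of [1] never listen on a received shared name, and never apply a received abstraction twice. Each omission gives a counterexample. We therefore add finitely many tests, called *probes*, and prove for the resulting relations $\approx^H_+$ and $\approx^C_+$ that

$$\cong\;=\;\approx\;=\;\approx^H_+\;=\;\approx^C_+ .$$

The calculus, the triggers and the form of the bisimulation clauses are those of [1]. The one further change is that the condition relating the environments of two compared processes is closed under transitivity (Remark 4.1).

The idea of the proof is that the observer can execute an arbitrary context one prefix at a time. Values received from the process wait in *cells* $t!\langle V\rangle$, and the context refers to them by variables. To execute a prefix that mentions such a variable, the observer runs a probe on the cell. Neither higher-order substitution nor induction on types has to be analysed.

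**Outline / Contributions.**

- Sections 2 and 3 recall HOπ and its types. Type soundness is the only imported result.
- Section 4 defines the equivalences, refutes the printed statement (Proposition 4.4), and states the corrected one (Theorem 4.6).
- Section 5 compares the argument with earlier ones. The appendix contains the complete proof.

## 2 The Higher-Order Session π-Calculus

### 2.1 Syntax

Names $n,m$ are shared names $a,b$ or session endpoints $s,\bar s$, with $\bar{\bar s}=s$ and $\bar a=a$. An identifier $u$ is a name or a variable.

$$
\begin{aligned}
V,W &::= u \;\mid\; \lambda x.P\\
P,Q &::= u!\langle V\rangle.P \;\mid\; u?(x).P \;\mid\; u\triangleleft l.P \;\mid\; u\triangleright\{l_i:P_i\}_{i\in I} \;\mid\; V\,u\\
&\quad\;\mid\; \mathbf 0 \;\mid\; (P\,|\,Q) \;\mid\; (\nu n)P \;\mid\; X \;\mid\; \mu X.P
\end{aligned}
$$

Restriction binds both endpoints, sent values have no free recursion variables, and trailing $\mathbf 0$ is omitted. We call the first five forms of process *threads*. In the first four, $u$ is the *subject*, and a sent value is the *object*. In $V\,u$ the subject is $V$ and the object is $u$.

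A *static context* $E,F$ has the form $(\nu\tilde n)(-\,|\,R)$. A thread $T$ is *active* in $E[T]$.

### 2.2 Operational Semantics

Processes are taken up to structural congruence $\equiv$, given by α-conversion, the commutative monoid laws for parallel composition, the usual laws of restriction, and unfolding of recursion. Reduction is the closure of the following rules under static contexts and $\equiv$:

$$
\begin{gathered}
(\lambda x.P)\,u\to P\{u/x\}\qquad\quad n!\langle V\rangle.P\,|\,\bar n?(x).Q\to P\,|\,Q\{V/x\}\\
n\triangleleft l_j.Q\,|\,\bar n\triangleright\{l_i:P_i\}_{i\in I}\to Q\,|\,P_j\quad(j\in I)
\end{gathered}
$$

A redex thus consists of one or two active threads. We write $\Rightarrow$ for $\to^*$.

## 3 Session Types

$$
\begin{gathered}
U::=C\mid L\qquad C::=S\mid\langle S\rangle\mid\langle L\rangle\qquad L::=C\to\diamond\mid C\multimap\diamond\\
S::={!\langle U\rangle};S\mid{?(U)};S\mid\oplus\{l_i:S_i\}\mid\&\{l_i:S_i\}\mid\mu\mathsf t.S\mid\mathsf t\mid\mathsf{end}
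\end{gathered}
$$

Recursive types are guarded and identified up to unfolding. Duality exchanges $!$ with $?$ and $\oplus$ with $\&$, leaving payloads unchanged. The types $S$ and $C\multimap\diamond$ are *linear*, and the others are *shared*.

A judgement has a shared environment $\Gamma$, left implicit below, and a linear environment $\Theta$. We write $\Delta$ for a linear environment that contains only session types. Commas denote disjoint union, and a binding $x:U$ with $U$ shared goes into $\Gamma$. In this notation the rules of [1] are:

$$
\frac{U\text{ linear}}{u:U\vdash u:U}\qquad
\frac{u:U\in\Gamma}{\emptyset\vdash u:U}\qquad
\frac{\Theta,x:C\vdash P}{\Theta\vdash\lambda x.P:C\multimap\diamond}\qquad
\frac{\emptyset\vdash V:C\multimap\diamond}{\emptyset\vdash V:C\to\diamond}
$$

$$
\frac{\Theta_1\vdash P\quad\Theta_2\vdash V:U\quad\Theta_1,\Theta_2=\Theta,u:S}{\Theta,u:{!\langle U\rangle};S\vdash u!\langle V\rangle.P}\qquad
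\frac{\Theta,u:S,x:U\vdash P}{\Theta,u:{?(U)};S\vdash u?(x).P}
$$

$$
\frac{u:\langle U\rangle\in\Gamma\quad\Theta\vdash P\quad\Delta\vdash V:U}{\Theta,\Delta\vdash u!\langle V\rangle.P}\qquad
\frac{u:\langle U\rangle\in\Gamma\quad\Theta,x:U\vdash P}{\Theta\vdash u?(x).P}
$$

$$
\frac{\Theta,u:S_j\vdash P}{\Theta,u:\oplus\{l_i:S_i\}\vdash u\triangleleft l_j.P}\qquad
\frac{\Theta,u:S_i\vdash P_i\ \text{ for all }i}{\Theta,u:\&\{l_i:S_i\}\vdash u\triangleright\{l_i:P_i\}}
$$

$$
\frac{\Theta\vdash V:C\multimap\diamond\text{ or }C\to\diamond\quad\Delta\vdash u:C}{\Theta,\Delta\vdash V\,u}\qquad
\frac{\Theta_1\vdash P\quad\Theta_2\vdash Q}{\Theta_1,\Theta_2\vdash P\,|\,Q}\qquad
\frac{\Theta\vdash P}{\Theta,u:\mathsf{end}\vdash P}
$$

In addition, $\emptyset\vdash\mathbf 0$. Restriction removes a shared name or two endpoints of dual types. We have $\Delta\vdash\mu X.P$ if $\Delta\vdash P$ follows from the assumption $\Delta\vdash X$. In a process judgement, a linear abstraction variable may be made shared.

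An environment is *balanced* if $s$ and $\bar s$ have dual types whenever both occur. It *reduces* by consuming matching prefixes from the types of such a pair.

**Proposition 3.1 (Type Soundness [4, Lemma C.10, Theorem 7.3]).**

1. If $\Theta,x:U\vdash P$ and $\Theta'\vdash V:U$, with $\Theta$ and $\Theta'$ disjoint, then $\Theta,\Theta'\vdash P\{V/x\}$.
2. Typing is invariant under $\equiv$. If $\Theta\vdash P$ with $\Theta$ balanced and $P\to P'$, then $P'$ is typed by $\Theta$ or by a balanced reduct of $\Theta$.

The reduction property follows from (1) by inverting the typing of the redex. It therefore applies to open terms, and to terms with typed constants.

## 4 Behavioural Semantics

### 4.1 Typed Relations and Labelled Transitions

The *interface* of a balanced $\Delta$ consists of its entries $s:S$ with $\bar s\notin\mathrm{dom}(\Delta)$. The *signature* of a closed process typed by $\Gamma$ and $\Delta$ consists of $\Gamma$, $\mathrm{dom}(\Delta)$ and the interface. Reduction preserves signatures.

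A *typed relation* relates closed processes at a common signature. A name is *fresh* if neither it nor its dual is in the signature. Contexts and inputs may add new names to $\Gamma$. All compositions are required to be typed and balanced.

**Remark 4.1.** In [1], related session environments must have a common reduct. We use the transitive closure of this condition, which is equality of signatures. Indeed, when both endpoints of $s$ are present, any two types $S_1,S_2$ for $s$ are reducts of $\oplus\{l_1:S_1,l_2:S_2\}$. The condition itself is not transitive: take $S_1=\mu\mathsf t.{!\langle\mathsf{end}\rangle};\mathsf t$ and $S_2=\mu\mathsf t.{?(\mathsf{end})};\mathsf t$.

Transitions carry the labels

$$\ell::=\tau\mid(\nu\tilde m)n!\langle V\rangle\mid n?\langle V\rangle\mid n\oplus l\mid n\,\&\,l .$$

A $\tau$-transition is a reduction. A visible transition fires an active prefix whose subject $n$ is free and is either shared or in the interface. It advances the type of $n$ if $n$ is an endpoint. An output extrudes the restricted names $\tilde m$ of $V$. An input receives a closed value of the payload type and adds its environment to that of the process.

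We write $\overset{\hat\ell}{\Longrightarrow}$ for $\Rightarrow\xrightarrow{\ell}\Rightarrow$ when $\ell\neq\tau$, and for $\Rightarrow$ otherwise.

### 4.2 Reduction-Closed, Barbed Congruence

Write $P\downarrow_n$ if $P$ has an output transition on $n$, and $P\Downarrow_n$ if $P\Rightarrow\downarrow_n$.

**Definition 4.2 (Barbed Congruence).** A symmetric typed relation $\Re$ is a *barbed bisimulation* if $P\,\Re\,Q$ implies:

1. if $P\to P'$, then $Q\Rightarrow Q'$ for some $Q'$ with $P'\,\Re\,Q'$;
2. if $P\downarrow_n$, then $Q\Downarrow_n$.

The largest barbed bisimulation closed under all contexts is $\cong$. A context $\mathbb C$ applies to a pair when typings of the pair at its signature extend to typings of $\mathbb C[P]$ and $\mathbb C[Q]$ at a common signature.

### 4.3 Context, Higher-Order and Characteristic Bisimulation

The three labelled equivalences differ only in the inputs and the receivers they admit. A *receiver* is a process typed with one variable $x:U$, where $U$ is the payload type of the output under consideration.

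**Definition 4.3 (Bisimulation).** A symmetric typed relation $\Re$ is a *bisimulation* if $P\,\Re\,Q$ implies:

1. If $P\xrightarrow{(\nu\tilde m)n!\langle V\rangle}P'$, then there is a transition $Q\overset{(\nu\tilde m')n!\langle W\rangle}{\Longrightarrow}Q'$ such that, for every admitted receiver $R$,
$$(\nu\tilde m)(P'\,|\,R\{V/x\})\;\Re\;(\nu\tilde m')(Q'\,|\,R\{W/x\}).$$
2. If $P\xrightarrow{\ell}P'$ and $\ell$ is $\tau$, a selection, a branching or an admitted input, then $Q\overset{\hat\ell}{\Longrightarrow}Q'$ for some $Q'$ with $P'\,\Re\,Q'$.

*Context bisimilarity* $\approx$ is the largest bisimulation when all inputs and receivers are admitted.

The other two relations depend on a notion of *characteristic process* for an identifier of a given type. Both admit three kinds of input:

- names;
- *characteristic values* $\lambda x.G$, with $G$ characteristic for $x$;
- the *trigger value* $\lambda z.k[z]$ with $k$ fresh, where the *call* $k[u]$ abbreviates $k?(y).(y\,u)$.

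Their receivers are the following *triggers*, with $t$ fresh:

$$
\begin{array}{lll}
\text{higher-order:}& t?(w).(\nu s)(w\,s\,|\,\bar s!\langle x\rangle)\\[2pt]
\text{characteristic:}& t?(w).(\nu s)(G\,|\,\bar s!\langle x\rangle)& G\text{ characteristic for }s:{?(U)};\mathsf{end}.
\end{array}
$$

The types of trigger names are implicit in [1]. We take $t$ to be an endpoint used once, carrying a linear abstraction in the first trigger and a name of type $\mathsf{end}$ in the second. The name $k$ carries a linear abstraction. It is shared if the trigger value is received at a shared type, and otherwise it is an endpoint used once.

The relations $\approx^H$ and $\approx^C$ of [1] use one characteristic process $[U]^u$ per type. We need only these clauses of its definition, where $e$ is a fresh endpoint:

$$
[?(U);S]^u=u?(y).([S]^u\,|\,[U]^y)\qquad[\mathsf{end}]^u=\mathbf 0\qquad[\langle S\rangle]^u=u!\langle e\rangle\qquad[S\to\diamond]^u=u\,e .
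$$

For a channel $u$ with payload $\mathsf{end}$, write $u!$ for $(\nu s)u!\langle s\rangle$, and $u?.P$ for $u?(w).P$ with $w$ unused.

**Proposition 4.4 (Unsoundness).** Neither $\approx^H$ nor $\approx^C$ is contained in $\cong$.

*Proof.* Let $a,b:\langle\mathsf{end}\rangle$ and $n:{!\langle U\rangle};\mathsf{end}$. Put

$$P=(\nu a)(a!\,|\,n!\langle V\rangle)\qquad\qquad Q=(\nu a)\,n!\langle W\rangle$$

with either of the following choices:

- (i) $U=\langle\mathsf{end}\rangle$ and $V=W=a$;
- (ii) $U=\mathsf{end}\to\diamond$, $\;V=\lambda z.a?.b!\;$ and $\;W=\lambda z.b!$.

Let $r$ be fresh. In case (i), in parallel with $\bar n?(x).x?.r!$, only $P$ leads to a barb on $r$. In case (ii), in parallel with $\bar n?(x).(\nu s)(x\,s\,|\,x\,\bar s)\,|\,b?.b?.r!$, only $Q$ does. Hence $P\not\cong Q$.

For bisimilarity, consider the pairs

$$\big((\nu a)(a!\,|\,D\{V/x\}),\ (\nu a)D\{W/x\}\big),$$

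where $D$ is $n!\langle x\rangle$, a trigger, $(\nu s)(J\,|\,\bar s!\langle x\rangle)$, or $[U]^x$. Here $J$ is a trigger value or characteristic value applied to $s$, a call $k[s]$, or $s?(y).[U]^y$.

Unless $D=[U]^x$, both sides have the same admitted moves, apart from the value sent on $n$. These moves do not involve the thread $a!$, and each leads to another pair in the list.

Let $D=[U]^x$. In case (i), neither side has a transition, since $a$ is private and nobody listens on it. In case (ii), the left side can only reduce to $b!$ in two steps, and the right side can only reduce to $b!$ in one. Add the pairs of these reducts and the identity, and close under symmetry. The result is a bisimulation of both kinds that contains $(P,Q)$. ∎

Related processes have equal environments throughout this proof, so the refutation does not depend on Remark 4.1.

### 4.4 Probes and Coincidence

A probe uses a value for one action. It then reports on a fresh endpoint $d$ and gives back what remains usable. Write $\lceil u\rceil_l$ for $d\triangleleft l.\,d!\langle u\rangle$, and $\lceil u\rceil$ for $\lceil u\rceil_{\mathsf{ok}}$.

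**Definition 4.5 (Probes).** The *probes* for $x:U$ at a given signature are the well-typed processes among:

$$
\begin{array}{ll}
\text{store}& t!\langle x\rangle\\
\text{copy}& t!\langle x\rangle\,|\,t'!\langle x\rangle\\
\text{apply}& x\,m\qquad c?(y).(x\,y)\\
\text{send}& x!\langle v\rangle.\lceil x\rceil\qquad c?(y).x!\langle y\rangle.\lceil x\rceil\qquad x!\langle x\rangle.d\triangleleft\mathsf{ok}\\
\text{pass on}& n!\langle x\rangle.\lceil n\rceil\\
\text{receive}& x?(y).d\triangleleft\mathsf{ok}.(d!\langle x\rangle\,|\,t!\langle y\rangle)\\
\text{choose}& x\triangleleft l.\lceil x\rceil\qquad x\triangleright\{l_i:\lceil x\rceil_{l_i}\}_{i\in I}
\end{array}
$$

Here $t,t',d$ are fresh endpoints, typed by exactly the uses shown. The object $m$ is a name, and $v$ is a name or a trigger value. The duals of $c$ and $n$ belong to the signature. A subterm that starts with a selection on $d$ is a *report*.

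The relations $\approx^H_+$ and $\approx^C_+$ are obtained by counting the following as characteristic for $x:U$:

- $[U]^x$, whenever it is defined and typed;
- the probes for $x$;
- if $U={?(U')};\mathsf{end}$, the processes $x?(y).G$ with $G$ a probe for $y:U'$.

Every name in a probe is in the signature, is dual to such a name, or is fresh. Its type is determined by $U$ and the signature. So there are still only finitely many admitted inputs and receivers, up to the choice of fresh names, even for recursive types.

**Theorem 4.6 (Coincidence).** $\;\cong\;=\;\approx\;=\;\approx^H_+\;=\;\approx^C_+$.

*Proof.* Let $\simeq$ be the largest barbed bisimulation closed under static contexts, and let $\sim$ be either $\approx^H_+$ or $\approx^C_+$. Appendix A proves three facts:

- Lemma A.2 gives $\simeq\;=\;\cong$.
- Lemma A.4 gives $\simeq\;\subseteq\;\approx$.
- Lemma A.7 gives $\sim\;\subseteq\;\simeq$.

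The remaining inclusion $\approx\;\subseteq\;\sim$ holds by definition, since $\sim$ admits fewer inputs and receivers. ∎

In particular, the equality $\approx\;=\;\cong$ asserted in [1] holds. This relation is contained in the original $\approx^H$ and $\approx^C$, and by Proposition 4.4 both inclusions are strict.

## 5 Related Work

**The Original Argument.** The proof in [1] compares $\approx^H$ with $\approx^C$, gives a linear and a general process substitution lemma, derives $\approx^H\subseteq\;\approx$, and shows that $\approx$ is a congruence. It then closes the cycle by testing. We traverse the cycle in the opposite direction, so one inclusion is immediate. Lemma A.7, with the short Lemmas A.2 and A.5, takes the place of those five steps.

The theory later appeared in [2, 3], with definitions that differ in detail. Proposition 4.4 is claimed only for [1]. The device of returning an endpoint on a fresh name after one action also occurs in the characteristic processes of [3].

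**Triggers and Direct Soundness Proofs.** Triggers, context bisimulation and normal bisimulation are due to Sangiorgi [6]. Xu [11] gives a normal bisimulation for abstractions over names and processes.

The closest precedent for Lemma A.7 is the proof of Jeffrey and Rathke [5], from which we take the plan of merging indirect references back into a process. Their merge is a partial operator, defined when a graph of references is acyclic. We simply keep a solution of the merge equations in the invariant. Their calculus has matching, so their observer may see output names. Here names stay in cells, and probes act on them.

Recording the observer's knowledge is also the basis of environmental bisimulation [8] and of the first-order theory of Koutavas and Hennessy [7].

**Contexts, Testing and Confluence.** Reduction-closed equivalences come from Honda and Yoshida [12], and a context lemma like Lemma A.2 appears in [5]. Lemmas A.3 and A.4 follow Hennessy's method of definability and extrusion [9], as [1] does. Lemma A.1 is the usual passage from confluence to inertness [10].

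## Appendix A. Proof of Theorem 4.6

Throughout, $\sim$ is either $\approx^H_+$ or $\approx^C_+$. By their definitions, $\sim$ and $\simeq$ are invariant under injective renaming, and $\simeq$ is an equivalence. A *cell* is a thread $t!\langle V\rangle$ where $t:{!\langle U\rangle};\mathsf{end}$ is in the interface and occurs nowhere else.

### A.1 Deterministic Steps and Contexts

Write $P\succ P'$ for a reduction that is a β-step or passes a value along a session.

**Lemma A.1 (Inertness).** Let $\Re$ be $\simeq$ or $\sim$. If $P\,\Re\,Q$, $P\succ^*P'$ and $Q\succ^*Q'$, then $P'\,\Re\,Q'$.

*Proof.* The threads of a $\succ$-redex take part in no other transition. This is clear for a β-redex. For a session $s$, linearity excludes other active threads with subject $s$ or $\bar s$, and neither endpoint is in the interface. So every other transition commutes with the step. By induction, if $Q\succ^*Q'$ and $Q\overset{\hat\ell}{\Longrightarrow}Q_1$, then $Q'\overset{\hat\ell}{\Longrightarrow}Q_1'$ for some $Q_1'$ with $Q_1\succ^*Q_1'$.

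Consider the symmetric relation of all pairs $(P',Q')$ as in the statement. Since $P\Rightarrow P'$, some reduct of $Q$ is $\Re$-related to $P'$. Hence $Q$ can answer every move or barb of $P'$, and by commutation so can $Q'$. The resulting pairs are again in the relation, because static contexts preserve $\succ$. For the same reason, the relation is closed under static contexts when $\Re$ is $\simeq$. ∎

**Lemma A.2 (Context Lemma).** $\simeq\;=\;\cong$.

*Proof.* It suffices to show that $\simeq$ is closed under all contexts. Let $\mathcal S$ consist of the pairs $(\mathbb C[P],\mathbb C[Q])$ with $P\simeq Q$, where $\mathbb C$ may have several holes, each carrying an injective renaming. Then $\mathcal S$ contains $\simeq$, is symmetric, and is closed under static contexts. As $P$ and $Q$ are closed, a hole behaves as a typed constant. A redex outside the holes therefore gives a reduction of contexts that preserves both typings.

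Let $\mathbb C[P]\to M$. After unfolding recursion, the threads of the redex lie in at most two holes, and these holes are in static position. Fill them with $P$ to obtain a context $\mathbb D$. Static closure and transitivity give $\mathbb D[Q]\simeq\mathbb C[Q]$. Moreover, $\mathbb D\to\mathbb D'$ with $M\equiv\mathbb D'[P]$. From $\mathbb D[Q]\to\mathbb D'[Q]$ we obtain

$$\mathbb C[Q]\Rightarrow N\qquad\text{with}\qquad M\;\mathcal S\;\mathbb D'[Q]\simeq N .$$

A barb of $\mathbb C[P]$ is matched in the same way.

Thus the composite $\mathcal S{\simeq}$ weakly matches reductions and barbs from left to right, and so does its transitive closure. That closure equals the transitive closure of $\mathcal S$, which is symmetric and closed under static contexts. Hence $\mathcal S\subseteq\;\simeq$. ∎

### A.2 Completeness

**Lemma A.3 (Opening Cells).** Let the threads on $t$ below be cells.

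1. If $(\nu\tilde m)(P\,|\,t!\langle V\rangle)\simeq(\nu\tilde m')(Q\,|\,t!\langle W\rangle)$, then $(\nu\tilde m)(P\,|\,R\{V/x\})\simeq(\nu\tilde m')(Q\,|\,R\{W/x\})$ for every receiver $R$.
2. If $n$ is in the interface of $P$ and $Q$, and $P\,|\,t!\langle\bar n\rangle\simeq Q\,|\,t!\langle\bar n\rangle$, then $P\simeq Q$.

*Proof.* For (1), apply the context $(\nu t)(-\,|\,\bar t?(x).R)$ and then Lemma A.1.

For (2), add to $\simeq$ all pairs $(P,Q)$ that satisfy the hypothesis. We check the defining properties of $\simeq$ for these pairs.

The cell takes part in no reduction, so reductions and barbs other than $n$ are matched. If $P\downarrow_n$, use (1) with $R=x?(y).(t_1!\langle x\rangle\,|\,t_2!\langle y\rangle)$, where $t_1,t_2$ are fresh. The left side has a weak barb on $t_1$. The right side must have one too, which requires $Q\Downarrow_n$.

A restriction, or a parallel component that does not hold $\bar n$, preserves the hypothesis. A parallel component that holds $\bar n$ has the form $R\{\bar n/x\}$, and then (1) puts the resulting pair in $\simeq$. ∎

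**Lemma A.4 (Completeness).** $\simeq\;\subseteq\;\approx$.

*Proof.* We show that $\simeq$ is a context bisimulation. Silent moves are matched by definition. Let $P\simeq Q$ and $P\xrightarrow{\ell}P'$, with $\ell$ visible and of subject $n$. Take fresh $f,g:\langle\mathsf{end}\rangle$ and define

$$
T=\begin{cases}
\bar n!\langle V\rangle.f?.O&\text{if }\ell=n?\langle V\rangle\\
\bar n?(y).f?.O&\text{if }\ell=(\nu\tilde m)n!\langle V\rangle\\
\bar n\triangleleft l.f?.O&\text{if }\ell=n\,\&\,l\\
\bar n\triangleright\{l:f?.O,\ \ l_i:\mu X.g?.X\ \ (l_i\ne l)\}&\text{if }\ell=n\oplus l.
\end{cases}
$$

Here $O$ is a parallel composition of at most two fresh cells. One holds $\bar n$, if $\bar n$ is an endpoint and $T$ has not sent it away within $V$. The other holds $y$, in the second case. The process $\mu X.g?.X$ is typable under any $\Delta$, so $T$ is typed.

In two steps, $P\,|\,T\,|\,f!$ reduces to $M=(\nu\tilde m)(P'\,|\,O\{V/y\})$, where the restriction and substitution are present only if $\ell$ is an output. Hence $Q\,|\,T\,|\,f!\Rightarrow N$ for some $N\simeq M$.

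As $f$ does not occur in $M$, the process $N$ has no barb on $f$. So $T$ has interacted with $Q$, in branch $l$ in the last case, and has consumed $f!$. All other steps were steps of $Q$ or its derivatives. Therefore

$$Q\overset{\ell'}{\Longrightarrow}Q'\qquad\text{and}\qquad N\equiv(\nu\tilde m')(Q'\,|\,O\{W/y\}),$$

where $\ell'=(\nu\tilde m')n!\langle W\rangle$ if $\ell$ is an output, and $\ell'=\ell$ otherwise.

Restrict the unused names $f,g$ to remove them from the signature. Remove the cell for $\bar n$, if present, by Lemma A.3(2). If $\ell$ is not an output, this gives $P'\simeq Q'$. If it is, Lemma A.3(1) gives clause 1 of Definition 4.3 for all receivers. ∎

### A.3 Soundness

Fresh names that have been used up remain in the signature with type $\mathsf{end}$. We leave these *spent* names implicit. The next lemma is the only place where the two kinds of trigger are distinguished.

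**Lemma A.5 (Running Probes).**

1. The conclusion of the output clause for $\sim$ also holds with any probe as the receiver.
2. If $E[t!\langle V\rangle]\sim F[t!\langle W\rangle]$ and the displayed threads are cells, then $E[G\{V/x\}]\sim F[G\{W/x\}]$ for every probe $G$ that does not mention $t$ or $\bar t$.

*Proof.* We use the following observation twice:

$$\text{if }P\Rightarrow P_1\sim Q\text{ and }Q\Rightarrow Q_1\sim P,\text{ then }P\sim Q.\tag{$*$}$$

It holds because $Q$ can answer a move of $P$ by first reducing to $Q_1$, and symmetrically.

For (1), suppose that $E[t?(w).P]\sim F[t?(w).Q]$, where $t$ is in the interface and occurs nowhere else. Play an admitted input $Z$ on the left. The steps that precede the input in the answer do not involve its thread. They can thus be replayed to give $F[Q\{Z/w\}]\Rightarrow\;\sim E[P\{Z/w\}]$. By symmetry and $(*)$,

$$E[P\{Z/w\}]\sim F[Q\{Z/w\}].$$

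Apply this to the pair of triggers supplied by the output clause. For $\approx^H_+$, input $\lambda z.z?(x).G$. For $\approx^C_+$, take the trigger built from $s?(x).G$ and input a fresh name. In both cases, deterministic steps lead to $G\{V/x\}$ and $G\{W/x\}$, and Lemma A.1 applies.

For (2), play the output on $t$ and use (1). The silent steps of the answer do not involve the cell, so $F[G\{W/x\}]\Rightarrow\;\sim E[G\{V/x\}]$. Conclude by symmetry and $(*)$. ∎

We now define the invariant. Let $\theta$ map a finite set $K$ of names to closed abstractions, and suppose these names occur in a term only as subjects of calls. Applying $\theta$ replaces each such call $k[u]$ by $P_k\{u/z\}$, where $\theta(k)=\lambda z.P_k$. Calls are treated as indivisible. Then

$$(\lambda z.k[z])\theta=\theta(k)\qquad\text{and}\qquad(P\{V/x\})\theta=(P\theta)\{V\theta/x\}.$$

These calls have no communication partner, so

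$$P\to P'\quad\text{implies}\quad P\theta\to P'\theta.\tag{$\dagger$}$$

**Definition A.6 (Split).** A *split* of a typed pair $(M,N)$ consists of the following data.

- A pair $A\sim B$, with one cell for each variable in a finite set $\mathcal X$:
$$A\equiv(\nu\tilde m)\Big(P\,\Big|\prod_{x\in\mathcal X}t_x!\langle V_x\rangle\Big)\qquad B\equiv(\nu\tilde m')\Big(Q\,\Big|\prod_{x\in\mathcal X}t_x!\langle W_x\rangle\Big).$$
- A *client*: a process $R$ and abstractions $Z_k$ for $k\in K$, with free variables in $\mathcal X$.
- Names $\tilde p$, substitutions $\sigma,\sigma'$ of closed values for $\mathcal X$, and maps $\theta,\theta'$ on $K$, such that
$$
\begin{array}{lll}
\sigma(x)=V_x\theta&\quad\theta(k)=Z_k\sigma&\quad M\equiv(\nu\tilde p\,\tilde m)(P\theta\,|\,R\sigma)\\[2pt]
\sigma'(x)=W_x\theta'&\quad\theta'(k)=Z_k\sigma'&\quad N\equiv(\nu\tilde p\,\tilde m')(Q\theta'\,|\,R\sigma').
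\end{array}
$$

The names $t_x$, the names in $K$, the spent names and their duals are *auxiliary*. We impose two conditions.

*Scope.* Each $k\in K$ is shared or in the interface, and occurs in $A$ and $B$ only as the subject of calls. The client mentions no auxiliary name and no name bound by $\tilde m$ or $\tilde m'$.

*Typing.* The terms $R$ and $Z_k$ are typed with disjoint linear environments, each $x$ having the payload type of $t_x$. If $k$ carries $C\multimap\diamond$, then $Z_k$ has this type when $k$ is an endpoint, and type $C\to\diamond$ when $k$ is shared. The name environments of $A$ and the client combine into a balanced one. With the auxiliary names and $\tilde p$ deleted, it has the signature of $(M,N)$.

The equations never have to be solved. When a new variable $x$ or a new name $k$ is added, its equation defines its image, and the old equations are unaffected.

**Lemma A.7 (Soundness).** $\sim\;\subseteq\;\simeq$.

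*Proof.* Relate $M$ and $N$ if they have a split. This relation is symmetric, and the empty client shows that it contains $\sim$. It is closed under static contexts: rename bound and auxiliary names apart, then add parallel components to $R$ and restrictions to $\tilde p$. It remains to show that it is a barbed bisimulation.

Let $M\to M'$. We play moves from $A$, and update the split with the answers of $B$. By $(\dagger)$, every silent step in these answers gives a reduction of $N$. We keep writing $N$ for the current reduct.

**Step 1: expose the redex.** Unfold recursion and move restrictions outwards as needed, those of $P$ into $\tilde m$ and those of $R$ into $\tilde p$. Each thread of the redex is then an instance of a thread of $P$ or $R$, or comes from the body that $\theta$ puts in place of an active call $k[m]$.

In the latter case, take a new variable $x$ and input $\lambda z.t_x!\langle z\rangle$ at that call, with $t_x$ fresh. The answer of $B$ must use a call $k[m']$. By Lemma A.1 we may contract the resulting applications, which leaves cells $t_x!\langle m\rangle$ and $t_x!\langle m'\rangle$.

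Let $Z_k=\lambda z.R_k$. Add $R_k\{x/z\}$ to $R$, and set $\sigma(x)=m$ and $\sigma'(x)=m'$. If $k$ is an endpoint, it now has type $\mathsf{end}$, so no call on it remains and we remove it from $K$. If $k$ is shared, $Z_k$ uses no linear resource and we keep it. This is a split of the same $M$, and the thread now comes from $R$.

After at most two such moves, every thread of the redex comes from $P$ or $R$.

**Step 2: reductions of the client.** Suppose the redex is an instance of a redex of $R$ itself. That is, it is an application of a λ-abstraction in $R$, or a communication between two threads of $R$ whose subjects are names. Reduce $R$. This reduces both $M$ and $N$, and gives the required split by Proposition 3.1. From now on, assume that this case does not apply.

**Step 3: lend threads to $A$ and $B$.** To *register* a λ-abstraction $Z$ that the client is about to send, add a fresh $k$ to $K$, shared or linear according to the payload type. Set $Z_k=Z$, $\theta(k)=Z\sigma$ and $\theta'(k)=Z\sigma'$. The trigger value $\lambda z.k[z]$ then stands for $Z$ on both sides.

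We move into $A$ and $B$ each thread of the redex that lies in $R$ and has a variable as its subject or object. Threads with a variable subject go first. For each thread:

1. If its subject or object is a shared variable, duplicate that variable's cell with the copy probe, by Lemma A.5(2). Let this occurrence use a new variable for the copy.
2. If its object is a λ-abstraction, register it and use the trigger value instead.
3. Replace its continuations by the reports prescribed in Definition 4.5. If its subject $x$ and object $y$ are distinct variables, prefix the result with $\bar t_y?(y)$.

The result is a probe, typed by the rule that typed the thread. For a thread $n!\langle x\rangle.R'$, its partner is already in $A$, so $\bar n$ is in the signature as required.

Run the probe on the cell for $x$ by Lemma A.5(2), and perform the communication on $t_y$, if there is one, by Lemma A.1. We still have $A\sim B$. On each side, the cells used have been replaced by the thread, instantiated with their contents.

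Until Step 5, extend $\theta$ to read each report as the continuation it replaced, instantiated by $\sigma$. If the prefix has received a value $V$, the bound variable is read as $V\theta$. Extend $\theta'$ likewise, using $\sigma'$. With this reading, $M$ and $N$ are unchanged. Reports are guarded by fresh names, so $(\dagger)$ still holds.

**Step 4: perform the reduction.** If no thread of the redex remains in $R$, the reduction is a $\tau$-move of $A$. Play it.

Otherwise exactly one thread remains in $R$. Its subject is a name $n$. Its object, if any, is a name or a λ-abstraction, and we register the latter. Since $n$ is shared or held by the client, the partner thread gives a visible transition of $A$ on $\bar n$.

- If the client's thread is an output, a selection or a branching, play the complementary action. An input then carries a name or a trigger value, so it is admitted. The answer of $B$ has the same label.
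- If the thread is $n?(y).R'$, play the output, and use Lemma A.5(1) with the store probe. This gives cells $t_y!\langle V\rangle$ and $t_y!\langle W\rangle$. Set $\sigma(y)=V\theta$ and $\sigma'(y)=W\theta'$. The extruded names stay in $\tilde m$ and $\tilde m'$.

Replace the client's thread by its continuation, in the selected branch if it is a branching. In $N$, the visible action of $B$ and the client's thread together form a communication. So the right side has again only reduced, and the left side now reads as $M'$.

**Step 5: collect the reports.** Every lent prefix has fired in $A$, so its report is active. For each report, play its selection $d\oplus l$. Only the corresponding report in $B$ can answer. Hence the prefix has fired there too, and in the same branch.

Both sides now have a cell for the subject, unless it was sent as its own object, and a cell for the received value, if there is one. Assign these cells to the corresponding variables. If the subject was a name, use a new variable in its place in the continuation. Extend $\sigma$ and $\sigma'$ by their equations, and return the continuation to $R$. This changes neither reading.

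Drop the variables whose cells were consumed and not returned. They were linear or were single-use copies, so they no longer occur in the client. Each continuation and registered abstraction is typed by the premises of the rule that typed its thread, and the returned cells have the types that those premises require. Apart from auxiliary names, endpoints have only moved between $A$ and the client, or advanced together with their duals. The typing condition therefore holds again, and we have a split of $M'$ and a reduct of the original $N$.

**Barbs.** Suppose $M\downarrow_n$, and expose the output thread as in Step 1. If it lies in $R$ and its subject is the name $n$, the same thread is active in $N$. If it lies in $R$ with a variable subject, lend it as in Step 3. In the cases that remain, the thread is in $A$, which therefore has an output transition on $n$. The answer of $B$ gives $N\Downarrow_n$ by $(\dagger)$. ∎
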